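\documentclass{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Bext}{Bext}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\title[$\Bext^2(G,T)$ need not vanish under GCH]
{A short proof that $\Bext^2(G,T)$ need not vanish under GCH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20K20, 20K40; Secondary 03E35, 03E55}
\keywords{Butler groups, balanced extensions, supercompact cardinals}

\begin{abstract}
Magidor and Shelah showed, starting from a supercompact cardinal, that GCH
is consistent with $\Bext^2(G,T)\ne0$ for a torsion-free abelian group $G$
of cardinality $\aleph_{\omega+1}$ and a torsion group $T$. We give a short
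proof which uses no structure theory of Butler groups. Both groups are
explicit: $G$ is the product, over all primes $p$, of free
$\Z_{(p)}$-modules of rank $\aleph_\omega$, and $T$ is a direct sum of
groups of prime order.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, ``group'' means abelian group. Our general references are
\cite{Fu} for groups and \cite{Je} for set theory. We are concerned with
two problems about Butler groups of infinite rank.
\begin{enumerate}
\item Is $\Bext^2(G,T)$ zero whenever $G$ is torsion-free and $T$ is
torsion?
\item Must a balanced subgroup of a completely decomposable group be a
$B_2$-group?
\end{enumerate}

Under CH both answers are positive for groups of cardinality at most
$\aleph_\omega$ \cite{DHR}, and in the constructible universe no bound on
the cardinality is needed \cite{FuMa}. The first answer is negative if CH
fails \cite{DT}. Magidor and Shelah \cite{MS} proved that, relative to a
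supercompact cardinal, both answers can be negative at $\aleph_{\omega+1}$
in a model of GCH.

Their proof has three parts. A normal ultrafilter on which the supremum
function is one-to-one yields countable sets of a fixed indecomposable
order type, any two of which meet in a set of smaller order type. These
sets are used to define a group by generators, and divisibility in this
group is analysed through the components of an auxiliary graph. Finally
they quote a theorem of Fuchs \cite{Fs}: under CH, a torsion-free group $G$
has $\Bext^2(G,T)=0$ for all torsion $T$ exactly when it admits an
$\aleph_0$-prebalanced chain.

We prove their result without these three ingredients. Our group is a
product over the primes, so divisibility by $p$ is read off from one
coordinate. Each of its elements has countable support, and a count of the
subsets of that support does the work of the order types. What is left for
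set theory comes from one reflection argument and one density argument.
In place of Fuchs' theorem we construct the required extension directly.
Forcing and large cardinals occur only in Section~2, and Section~3 can be
read independently of it.

Let $P$ be the set of primes. The following statement, which we call
$(\dagger)$, is the only link between the two sections.

\medskip
{\em There are a stationary set $S\subseteq\aleph_{\omega+1}$ of ordinals
of uncountable cofinality and functions
$f_\alpha,g_\beta\colon P\to\aleph_\omega$, for
$\alpha<\aleph_{\omega+1}$ and $\beta\in S$, such that:
\begin{enumerate}
\item[(a)] if $\alpha\ne\alpha'$, then $f_\alpha$ and $f_{\alpha'}$ agree
at only finitely many primes;
\item[(b)] if $\beta\in S$, then for unboundedly many $\alpha<\beta$ the
functions $f_\alpha$ and $g_\beta$ agree at infinitely many primes.
\end{enumerate}}
\medskip

\noindent No relation between different $g_\beta$ is required. In Section~2
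we prove:

\begin{theorem}\label{model}
If ZFC is consistent with a supercompact cardinal, then it is consistent
with GCH together with $(\dagger)$.
\end{theorem}

We recall the algebraic notions involved (see \cite{Hu,DHR}).

\begin{definition}
An exact sequence $0\to A\to E\to H\to0$ with $H$ torsion-free is
\emph{balanced} if the inclusion of each rank one subgroup of $H$ lifts to
a homomorphism into $E$. The classes of such sequences form
$\Bext^1(H,A)$. If $0\to B\to C\to G\to0$ is balanced and $C$ is completely
decomposable, then $\Bext^2(G,A)=\Bext^1(B,A)$; up to isomorphism this does
not depend on the sequence chosen.
\end{definition}

Write $A^{(\nu)}$ for the direct sum of $\nu$ copies of $A$, and $\Z_{(p)}$
for the ring of rationals with denominator prime to $p$. In Section~3 we
prove:

\begin{theorem}\label{group}
Assume GCH and $(\dagger)$, and let
\[
G=\prod_{p\in P}\Z_{(p)}^{(\aleph_\omega)},\qquad
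T=\bigoplus_{p\in P}(\Z/p\Z)^{(\aleph_{\omega+1})}.
\]
Then $\Bext^2(G,T)\ne0$.
\end{theorem}

Under GCH we have $|G|=\aleph_\omega^{\aleph_0}=\aleph_{\omega+1}$. So the
two theorems give the result of \cite{MS}:

\begin{cor}\label{main}
Relative to a supercompact cardinal, it is consistent with GCH that
$\Bext^2(G,T)\ne0$ for a torsion-free group $G$ of cardinality
$\aleph_{\omega+1}$ and a torsion group $T$.
\end{cor}

The group $C$ in Lemma~\ref{trivial} below has the same cardinality as
$G$, and every $B_2$-group $B$ satisfies $\Bext^1(B,T)=0$ for all torsion
$T$ \cite{BS}. Hence we also recover the answer to the second problem:

\begin{cor}
In the same model, a completely decomposable group of cardinality
$\aleph_{\omega+1}$ has a balanced subgroup which is not a $B_2$-group.
\end{cor}

Several ideas below are borrowed. The two-step collapse follows
\cite{HJS,MS}, and the coding of agreement between functions as
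divisibility by primes comes from \cite{MS}. Claim~\ref{reflect} adapts
Shelah's argument against approachability above a supercompact cardinal
\cite{Sh}; for the connection between such principles and filtrations of
groups see \cite{FoMa}. The recursion in Lemma~\ref{nontrivial} is of a
kind familiar from the study of derived limits \cite{MP}. A close relative,
which builds a nontrivial coherent $2$-family on the countable subsets of
$\aleph_\omega$, appears in \cite{BC}. The device of using fresh summands
of a large torsion group at each step, and then closing off on a club, is
in the spirit of \cite{EF,DHR}.

\section{The Consistency of GCH with $(\dagger)$}

We prove Theorem~\ref{model}. As in \cite{MS}, we use the standard fact
that GCH can be forced while a supercompact cardinal is preserved
\cite{Me}. So let GCH hold, let $\kappa$ be supercompact, and put
$\mu=\kappa^{+\omega}$ and $\lambda=\mu^+$.

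Since $\cf\mu=\omega$, there are $\lambda$ distinct sequences
$\eta_\alpha\colon\omega\to\mu$. Fix a coding of the finite sequences from
$\mu$ by ordinals below $\mu$, and let $f_\alpha(p)$ be the code of
$\eta_\alpha{\restriction}p$. These functions satisfy (a).

For an infinite cardinal $\delta<\kappa$, let $S_\delta$ be the set of
$\beta<\lambda$ such that $\cf\beta>\delta$ and some $E\subseteq\mu$ of
cardinality $\delta$ contains the range of $f_\alpha$ for unboundedly many
$\alpha<\beta$.

\begin{claim}\label{reflect}
Some $S_\delta$ is stationary in $\lambda$.
\end{claim}

\begin{proof}
Take an elementary embedding $j\colon V\to M$ with critical point $\kappa$,
$j(\kappa)>\lambda$ and ${}^\lambda M\subseteq M$. Let
$\beta^*=\sup j[\lambda]$. In $M$ this ordinal has cofinality $\lambda$, so
$\beta^*<j(\lambda)$. The set $j[\mu]$ belongs to $M$, where its
cardinality is $\mu<\min(\lambda,j(\kappa))$. For each $\alpha<\lambda$ it
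contains the range of $j(f_\alpha)=j\circ f_\alpha$, which is the
$j(\alpha)$-th term of $j(\langle f_\gamma:\gamma<\lambda\rangle)$.
Therefore $\beta^*\in j(\bigcup_\delta S_\delta)$. Also $\beta^*\in j(K)$
for every club $K\subseteq\lambda$, because $j[K]$ is cofinal in $\beta^*$.
By elementarity $\bigcup_\delta S_\delta$ meets every club. There are fewer
than $\lambda$ values of $\delta$, so the claim follows.
\end{proof}

Fix a stationary $S=S_\delta$. Force with finite partial functions from $P$
to $\delta$, and let $r\colon P\to\delta$ be the generic function. Given
$\beta\in S$, choose in $V$ a set $E$ witnessing this and a bijection
$e\colon\delta\to E$, and put $g_\beta=e\circ r$. If the range of
$f_\alpha$ lies in $E$, then any condition can be extended, at any prime
$p$ outside its domain, by the value $e^{-1}(f_\alpha(p))$. By density
$g_\beta$ and $f_\alpha$ agree at infinitely many primes. This gives (b).

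Next force over $V[r]$ with countable partial functions from $\omega_1$ to
$\kappa$. The first forcing has size $\delta$ and the second is countably
closed, so the members of $S$ still have uncountable cofinality. Both
forcings have size at most $\kappa$, so $S$ stays stationary and the
cardinals above $\kappa$ are preserved. As $|\kappa|=\aleph_1$ in the final
model, $\mu$ is now $\aleph_\omega$ and $\lambda$ is $\aleph_{\omega+1}$.
Properties (a) and (b) are absolute, so $(\dagger)$ holds.

Finally, $\delta$ is countable in $V[r]$, and counting nice names shows
that $V[r]$ satisfies GCH. The second forcing adds no reals, and it has at
most $\nu^+$ nice names for subsets of any cardinal $\nu\ge\kappa$. So it
preserves GCH. \qed

\section{A product for which $\Bext^2$ does not vanish}

We prove Theorem~\ref{group}. Assume GCH, fix $S$, $f_\alpha$ and $g_\beta$
as in $(\dagger)$, and let $\lambda=\aleph_{\omega+1}$. ``Almost all''
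means all but finitely many, and $\subseteq^*$ is inclusion up to a finite
set.

Let $F_p=\Z_{(p)}^{(\aleph_\omega)}$, with basis $e_i$
($i<\aleph_\omega$), so that $G=\prod_pF_p$. Let $U$ be the rational span
of $G$ in $\prod_p\Q^{(\aleph_\omega)}$. For $v\in U$ put
\[
D(v)=\{p\in P: v(p)\in pF_p\}.
\]
If $v\in G$, this is the set of primes which divide $v$ in $G$. We have
$D(v)\cap D(v')\subseteq D(v+v')$ and $D(v)\subseteq^*D(qv)$ for $q\in\Q$.
Hence for every $I\subseteq P$ the set
$U[I]=\{v\in U:I\subseteq^*D(v)\}$ is a subspace of $U$.

For $f\colon P\to\aleph_\omega$ let $x_f=(e_{f(p)})_{p\in P}\in G$. List
$G$, with repetitions allowed, as $\langle y_\beta:\beta<\lambda\rangle$ in
such a way that $y_\beta=x_{g_\beta}$ for $\beta\in S$. (The successor
ordinals are available for listing the other elements.) Let $U_\beta$ be
the rational span of $\{y_\alpha:\alpha<\beta\}$, and let
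$Y_\beta=y_\beta+U_\beta$.

Call $\beta$ \emph{obstructed} if for every countable $Z\subseteq Y_\beta$
there are $z\in Y_\beta$ and an infinite $J\subseteq D(z)$ such that
$J\cap D(z')$ is finite for all $z'\in Z$. Since $D(0)=P$, this implies
$y_\beta\notin U_\beta$.

\begin{lemma}\label{obstructed}
The obstructed ordinals are stationary in $\lambda$.
\end{lemma}

\begin{proof}
For $v\in U$ let $A_v$ be the countable set of pairs $(p,i)$ such that the
coefficient of $e_i$ in $v(p)$ is nonzero. Let $N(v)$ be the set of
$\alpha<\lambda$ such that the graph of $f_\alpha$ meets $A_v$ in an
infinite set. By (a), different $\alpha\in N(v)$ give different subsets of
$A_v$. So $|N(v)|\le2^{\aleph_0}<\lambda$, and $N(v)$ is bounded in
$\lambda$. Also $N(qv+v')\subseteq N(v)\cup N(v')$. Consequently, for all
$\beta$ in a club, $N(v)$ is a bounded subset of $\beta$ for each
$v\in U_\beta$, and $x_{f_\alpha}\in U_\beta$ for each $\alpha<\beta$. We
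show that every $\beta\in S$ in this club is obstructed.

Let $Z\subseteq Y_\beta$ be countable. By (b) and $\cf\beta>\omega$, there
is $\alpha<\beta$ which lies in none of the sets $N(y_\beta-z')$,
$z'\in Z$, and for which
\[
J=\{p:f_\alpha(p)=g_\beta(p)\}
\]
is infinite. The element $z=y_\beta-x_{f_\alpha}$ of $Y_\beta$ vanishes on
$J$, so $J\subseteq D(z)$. Now let $z'=y_\beta-v\in Z$. If
$p\in J\cap D(z')$, then $e_{f_\alpha(p)}-v(p)\in pF_p$, and so
$(p,f_\alpha(p))\in A_v$. There are only finitely many such $p$, because
$\alpha\notin N(v)$.
\end{proof}

The element $z$ just found lies in $G$, so the proof shows that
$G\cap U_\beta$ fails to be $\aleph_0$-prebalanced in $G$ for stationarily
many $\beta$. This is the point at which the argument of \cite{MS} ends,
with an appeal to Fuchs' theorem. The remaining two lemmas replace that
appeal.

Let $T_p=(\Z/p\Z)^{(\lambda)}$, so that $T=\bigoplus_pT_p$. Put
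$\Pi=\prod_pT_p$ and $W=\Pi/T$, with quotient map $\pi$. Then $W$ is a
rational vector space. We say that two elements of $W$ are equal \emph{on}
a set $I\subseteq P$ if their representatives agree at almost all $p\in I$.
For $\gamma<\lambda$, let $t_\gamma\in W$ be the class of the sequence
whose $p$-th term is the $\gamma$-th basis vector of $T_p$.

\begin{definition}
A function $c$ from a subspace of $U$ to $W$ is \emph{coherent} if, for all
$v,v'$ in its domain and all $q\in\Q$, we have $c(qv)=qc(v)$ and
\[
c(v+v')=c(v)+c(v')\quad\text{on }D(v)\cap D(v').
\]
It is \emph{trivial} if there is a linear map $u\colon U\to W$ with
$c(v)=u(v)$ on $D(v)$ for every $v$ in its domain.
\end{definition}

By induction on the number of terms, a coherent function satisfies
\begin{equation}\label{lin}
c\Bigl(\sum q_iv_i\Bigr)=\sum q_ic(v_i)\quad\text{on }I,
\qquad\text{whenever all }v_i\in U[I].
\end{equation}

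\begin{lemma}\label{nontrivial}
There is a coherent function $c\colon U\to W$ which is not trivial.
\end{lemma}

\begin{proof}
We define $c$ on $U_\beta$ by recursion, starting with $c(0)=0$ and taking
unions at limits. Suppose that $c$ is coherent on $U_\beta$ and that
$y_\beta\notin U_\beta$. It suffices to define $c$ on $Y_\beta$ so that
\begin{equation}\label{coset}
c(z)-c(z')=c(z-z')\quad\text{on }D(z)\cap D(z')
\qquad(z,z'\in Y_\beta).
\end{equation}
Indeed, we then put $c(qz)=qc(z)$ for $z\in Y_\beta$ and $q\ne0$, and check
that $c$ is additive on $I$ for arguments in $U_{\beta+1}\cap U[I]$. If
this subspace lies in $U_\beta$, there is nothing to prove. Otherwise it
contains some $z\in Y_\beta$, and its elements are the $qz+v$ with
$v\in U_\beta\cap U[I]$. By \eqref{coset}, applied to $z+v/q$ and $z$ when
$q\ne0$, we have $c(qz+v)=qc(z)+c(v)$ on $I$. Additivity follows.

By CH we can choose $z_\xi\in Y_\beta$, for $\xi$ below some ordinal
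$\theta\le\omega_1$, so that each set $D(z)$ with $z\in Y_\beta$ equals
exactly one $D(z_\xi)$. Call $\xi$ \emph{new} if some infinite
$J_\xi\subseteq D(z_\xi)$ has finite intersection with every $D(z_\eta)$,
$\eta<\xi$. We define $c(z_\xi)$ by recursion on $\xi$, subject to the
requirements
\begin{align*}
c(z_\xi)&=c(z_\eta)+c(z_\xi-z_\eta)
  &&\text{on }D(z_\xi)\cap D(z_\eta),\text{ for each }\eta<\xi,\\
c(z_\xi)&=t_{\beta+\xi}&&\text{on }J_\xi,\text{ if $\xi$ is new.}
\end{align*}
The requirements coming from $\eta$ and $\eta'$ agree on their overlap:
there, by \eqref{coset} for $z_\eta,z_{\eta'}$ and by \eqref{lin}, their
difference is
\[
c(z_\eta-z_{\eta'})+c(z_\xi-z_\eta)-c(z_\xi-z_{\eta'})=0.
\]
The last requirement has finite overlap with each of the others. There are
countably many requirements, so they can all be met. List them in a
sequence of length at most $\omega$, choose representatives in $\Pi$, and
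at each prime obey the first requirement that applies, if any. Each
requirement has finitely many predecessors and so is violated only
finitely often.

For any other $z\in Y_\beta$ put $c(z)=c(z_\xi)+c(z-z_\xi)$, where
$D(z)=D(z_\xi)$. This formula also holds for $z=z_\xi$. If $z,z'$
correspond to $\xi,\xi'$, then on $D(z)\cap D(z')$ we get from \eqref{lin}
\[
c(z)-c(z')=c(z_\xi-z_{\xi'})+c(z-z_\xi)-c(z'-z_{\xi'})=c(z-z').
\]
So \eqref{coset} holds, and the construction is complete.

Suppose that a linear map $u$ shows $c$ to be trivial. For $w\in W$ let
$s(w)$ be the set of $\gamma<\lambda$ such that infinitely many terms of a
representative of $w$ have nonzero $\gamma$-th coordinate. This set is
countable, it does not depend on the representative, and
$s(qw+w')\subseteq s(w)\cup s(w')$. For all $\beta$ in a club we therefore
have $s(u(v))\subseteq\beta$ for every $v\in U_\beta$. By
Lemma~\ref{obstructed} one such $\beta$ is obstructed. Consider stage
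$\beta$ of the construction. If $\xi$ is new, then
$u(z_\xi)=t_{\beta+\xi}$ on $J_\xi$, so
\[
\beta+\xi\in s(u(z_\xi))\subseteq s(u(y_\beta))\cup\beta.
\]
Thus $\beta+\xi\in s(u(y_\beta))$, and only countably many $\xi$ are new.

Take $z$ and $J$ as in the definition of ``obstructed'' for
$Z=\{z_\xi:\xi\text{ is new}\}$. Since $D(z)$ is one of the sets
$D(z_\xi)$, there is a least $\xi$ for which $J\cap D(z_\xi)$ is infinite.
This intersection shows that $\xi$ is new, contrary to the choice of $J$.
\end{proof}

\begin{lemma}\label{trivial}
If $\Bext^2(G,T)=0$, then every coherent function $c\colon U\to W$ is
trivial.
\end{lemma}

\begin{proof}
Form the external direct sum $C=\bigoplus_{0\ne a\in G}(\Q a\cap G)$. Let
$\sigma\colon C\to G$ send $b=(b_a)$ to $\sum b_a$, and let $B$ be its
kernel. The sequence $0\to B\to C\to G\to0$ is balanced, since every rank
one subgroup of $G$ lies in some $\Q a\cap G$. So $\Bext^1(B,T)=0$. As
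$c(qv)=qc(v)$, the formula $h(b)=\sum c(b_a)$ defines a homomorphism
$h\colon C\to W$.

We first lift $h$ to $\Pi$ on an arbitrary rank one subgroup $R$ of $B$.
Take $0\ne b\in R$ and let $I=\{p:b\in pC\}=\bigcap_aD(b_a)$. By
\eqref{lin}, $h(b)=c(\sum b_a)=0$ on $I$. So $h(b)$ has a representative
$(w_p)$ with $w_p=0$ for all $p\in I$. If $qb\in R$ and $p\notin I$, then
$q\in\Z_{(p)}$. Hence $qb\mapsto(qw_p)_p$, read as $0$ at the primes of
$I$, is a homomorphism $R\to\Pi$ which lifts $h{\restriction}R$.

It follows that the pullback of $0\to T\to\Pi\to W\to0$ along
$h{\restriction}B$ is balanced, and therefore splits. In other words,
$h{\restriction}B=\pi k$ for a homomorphism $k=(k_p)\colon B\to\Pi$. Each
$k_p$ factors through $B/pB$, which is a subspace of $C/pC$ because $C/B$
is torsion-free. So $k$ extends to a homomorphism $k\colon C\to\Pi$. Now
$h-\pi k$ vanishes on $B$, and thus equals $u\sigma$ for a homomorphism
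$u\colon G\to W$. Extend $u$ linearly to $U$.

For $0\ne a\in G$, let $\hat a\in C$ have entry $a$ at the index $a$ and
$0$ elsewhere. If $p\in D(a)$, then $\hat a\in pC$, so $k_p(\hat a)=0$.
Therefore $u(a)=c(a)-\pi k(\hat a)=c(a)$ on $D(a)$. Taking rational
multiples gives the same for all elements of $U$.
\end{proof}

Lemmas \ref{nontrivial} and \ref{trivial} together give
$\Bext^2(G,T)\ne0$, which proves Theorem~\ref{group}.

\end{document}
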